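\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\eps{\varepsilon}

\title{Long induced cycles in a configuration model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enriquez, Faraud, M\'enard and Noiry proved that a supercritical configuration model contains an induced cycle of linear length, with an explicit constant. Their proof follows a depth-first exploration along its ladder times and rests on an infinite system of differential equations. We give a short and self-contained proof of the same bound. The exploration is cut into rounds, the expected height reached in a round is read from one supermartingale inequality, and the resulting paths are joined through a few reserved vertices. For the multigraph, only a first moment assumption on the degrees is needed.
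\end{abstract}

\section{Introduction}

This note concerns the longest induced cycle of a sparse random graph with prescribed degrees. A path or a cycle in a multigraph is \emph{induced} if its vertices span no edge other than its own, so that there is no chord, no loop and no repeated edge. Its \emph{length} is its number of vertices. Deleting a vertex from an induced cycle leaves an induced path, so a lower bound for cycles is also one for paths.

\bigskip

For each $N$, let $\mathbf d^{(N)}=(d_1,\dots,d_N)$ be a sequence of nonnegative integers with even sum $M$ (if the sum is odd, add $1$ to $d_N$). Give $d_v$ half-edges to vertex $v$ and match all half-edges uniformly at random. The resulting multigraph $\mathscr C(\mathbf d^{(N)})$ is the configuration model of Bollob\'as \cite{B}. We work under two assumptions.

\begin{itemize}
\item There is a probability distribution $\pi=(\pi_k)_{k\ge0}$ with mean $\mu\in(0,\infty)$ such that
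\[
\frac{\#\{v: d_v=k\}}{N}\longrightarrow \pi_k\quad\text{for all }k\geq 0,
\qquad\text{and}\qquad \frac MN\longrightarrow\mu. \tag{\textbf{D1}}
\]
\item The distribution $\pi$ is supercritical: with $f(s)=\sum_k\pi_ks^k$ and $\hat f=f'/\mu$,
\[
1<\hat f'(1)\le\infty. \tag{\textbf{D2}}
\]
\end{itemize}
A third assumption serves only to pass to simple graphs:
\[
d_1^2+\dots+d_N^2=O(N). \tag{\textbf{D3}}
\]

Put $\phi(s)=s-\hat f(s)$. By (\textbf{D2}), $\pi_k>0$ for some $k\ge3$. Hence $\phi$ is strictly concave on $[0,1]$, with $\phi'(0)>0>\phi'(1)$ and $\phi(0)\le0=\phi(1)$. Its maximum is attained at the point $x_c\in(0,1)$ where $\hat f'(x_c)=1$. For $x\in[x_c,1]$, let $y(x)$ be the unique point of $[0,x_c]$ such that
\[
\phi(y(x))=\phi(x).
\]
The function $y$ is continuous and decreasing.

\begin{theorem}\label{th:main}
Assume \textup{(\textbf{D1})} and \textup{(\textbf{D2})}. Let $\mathcal H_N$ be the length of the longest induced cycle of $\mathscr C(\mathbf d^{(N)})$, and set
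\[
L=\mu\int_{x_c}^1\frac{x-y(x)}{\hat f'(x)}\,\mathrm dx .
\]
Then
\[
\forall\eps>0,\qquad \PP\left(\frac{\mathcal H_N}{N}\ge L-\eps\right)\underset{N\to\infty}{\longrightarrow}1 .
\]
The same holds for the longest induced path. Under \textup{(\textbf{D3})}, both bounds remain true conditionally on the graph being simple.
\end{theorem}

For cubic graphs, $x_c=1/2$ and $y(x)=1-x$, so $L=\frac32(1-\ln2)\approx0.46$. For the Poisson distribution with mean $c>1$, the substitution $\lambda=\hat f'(x)$ gives
\[
L=\frac1c\int_1^c\frac{\rho(\lambda)}{\lambda}\,\mathrm d\lambda,
\]
where $\rho(\lambda)$ is the positive solution of $1-\rho=e^{-\lambda\rho}$.

\bigskip

Induced cycles of linear length were first found by Frieze and Jackson \cite{FJ}, in random regular graphs and in Erd\H os--R\'enyi graphs of large mean degree. \L uczak \cite{Lu} and Suen \cite{Su} reached every mean degree $c>1$, and the Poisson constant above is Suen's. Dragani\'c, Glock and Krivelevich \cite{DGKshort} gave a short proof of a weaker bound for induced paths when $c$ is close to $1$.

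The bound of Theorem \ref{th:main} is due to Enriquez, Faraud, M\'enard and Noiry \cite[Theorem 1]{EFMN}. They assume convergence of the second moment of the degrees and a polynomial bound on the maximal degree, and their hypotheses imply (\textbf{D1})--(\textbf{D3}). Their constant is written differently, and we check in Section \ref{sec:comp} that it equals $L$. Their proof builds on \cite{EFMNdfs}. It uses component size estimates for the unexplored graph, a decomposition at ladder times, an infinite-dimensional version of Wormald's method, and a uniqueness theorem for the limiting system. A further differential equation argument closes the cycle.

\bigskip

The proof given here needs none of these. Its tools are the inequalities of Markov and Chebyshev and the maximal inequality for nonnegative supermartingales. We run a depth-first exploration in many short rounds, each started afresh. When a fraction $x^2$ of the half-edges remains unpaired, the exploration resembles a branching process with mean $\hat f'(x)$ and extinction probability $y(x)/x$. The main point is Lemma \ref{lem:height}, in which one and the same sum bounds the duration of a round from above and its height from below. It shows that each pairing adds about $(1-y(x)/x)/\hat f'(x)$ to the expected height. An estimate in expectation is enough, because there are many rounds.

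Several ingredients are borrowed. As in \cite{EFMN}, ancestral lines are made induced by revealing all neighbours of a vertex before visiting any of them; a search of this kind also appears in \cite{ABG}. Studying a depth-first search through the size of its stack is classical \cite{LG}. The count of untouched vertices in Lemma \ref{lem:regular} is well known, see \cite{JL}. Joining induced paths through reserved vertices is an idea of \cite{DGKhole}, and paths built in successive rounds are stitched into a cycle in \cite{DLKM}. The cycle of \cite{EFMN} is also closed through one outside vertex.

\bigskip

Section \ref{sec:algo} describes the exploration and states the estimate on its heights, Theorem \ref{th:heights}. Section \ref{sec:analysis} proves this estimate and deduces Theorem \ref{th:main}. Section \ref{sec:comp} compares the result with that of \cite{EFMN}.

\section{Constructing the graph in rounds}\label{sec:algo}

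Fix $0<\eps<\min(1/10,\,1-x_c)$. For $x\in[x_c+\eps,1]$, define
\[
q(x)=\eps+(1-\eps)\frac{y(x)}x\in[\eps,1),\qquad m(x)=(1+\eps)\hat f'(x)>1 .
\]
The point $xq(x)$ lies strictly between $y(x)$ and $x$, so $\phi(xq(x))>\phi(x)$. By compactness we can choose $\eta\in(0,1)$, and then an integer $K\ge2$, such that
\begin{equation}\label{eq:eta}
\frac{\phi(xq(x))-\phi(x)}{x}\ge3\eta\quad\text{on }[x_c+\eps,1],
\qquad\qquad \sum_{k>K}k\pi_k\le\eta\mu .
\end{equation}
Let $J$ be a large integer, and put
\[
\delta=\frac{1-(x_c+\eps)^2}{J},\qquad n=\Big\lfloor\frac{\delta M}2\Big\rfloor,\qquad x_i=\sqrt{1-i\delta}\quad(0\le i<J).
\]
Throughout, $N$ is large in terms of these parameters, and ``with high probability'' refers to $N\to\infty$ with the parameters fixed. Finally, choose $d\ge3$ with $\pi_d>0$ and a set $R$ of $\lfloor N^{1/3}\rfloor$ \emph{reserved} vertices of degree $d$.

\bigskip

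We reveal the matching one pair at a time. Each step picks a free (that is, unpaired) half-edge, the \emph{source}, and pairs it with a uniformly chosen other free half-edge, the \emph{target}. A vertex is \emph{closed} if it has no free half-edge. It is \emph{sleeping} if it is not reserved, its degree lies in $[2,K]$, and none of its half-edges has been picked yet.

There are $J$ rounds, and round $i\in\{0,\dots,J-1\}$ consists of steps $in+1,\dots,(i+1)n$. Each round begins with a new empty stack of vertices and grows its own forest. A step goes as follows.
\begin{enumerate}
\item If the stack is not empty, its top vertex $v$ is called \emph{current}, and the source is the first free half-edge of $v$ in some fixed order. If the stack is empty, the step is a \emph{restart}, and the source is the first free half-edge outside $R$.
\item If the target belongs to a sleeping vertex $w$, then $w$ is \emph{discovered}. It becomes a child of $v$ and is inserted in the stack \emph{immediately under} $v$. At a restart, $w$ becomes instead the root of a new tree and the only element of the stack.
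\item All closed vertices are removed from the stack.
\end{enumerate}
At least $x_c^2M$ half-edges remain free throughout, so a source always exists. After step $Jn$ we match the remaining half-edges uniformly, and the result has the law of $\mathscr C(\mathbf d^{(N)})$.

\bigskip

The construction has two deterministic properties that we shall use. The first is immediate:
\begin{equation}\label{eq:nonadj}
\text{if at some time $u$ is closed and $w$ is sleeping, then $u$ and $w$ are not adjacent.}
\end{equation}
A current vertex stays on top until it is closed, which takes at most $K$ steps. So when a vertex is discovered, all proper ancestors of its parent are already closed. By \eqref{eq:nonadj}, \emph{ancestral lines have no chords}.

For the second, suppose that $v$ is on top of the stack at some time. Its \emph{family} from that time consists of $v$, the children that $v$ acquires later, and all their descendants. Insertions take place immediately under the top, so the members of the family that are in the stack lie above all other vertices. Consequently, within the round, \emph{the family supplies every source until it dies}, meaning that all its members are closed, and it supplies none afterwards.

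Let $H_i\le n$ be the number of vertices on the ancestral line of the vertex that is current at the last step of round $i$, this vertex included. Set $H_i=0$ if that step is a restart.

\begin{theorem}\label{th:heights}
Let $J$ be large enough. With high probability, no round has a restart after its first $\eps n$ steps. Moreover,
\[
\limsup_{N\to\infty}\ \PP\left(\sum_{i<J}H_i<n\sum_{i<J}\frac{1-q(x_i)}{m(x_i)}-2\eps Jn\right)\le\frac1{\eps^2J}.
\]
\end{theorem}

Here and below $1/\infty=0$. This convention matters only for $i=0$, when $\hat f'(1)=\infty$.

\section{Analysis of the exploration}\label{sec:analysis}

Let $\mathcal F_t$ be the history of the first $t$ steps, and let $U_k(t)$ be the number of sleeping vertices of degree $k$ after step $t$. Call round $i$ \emph{regular} if
\[
|U_k(in)-\pi_kx_i^kN|\le\delta N\qquad\text{for }2\le k\le K .
\]
In Sections \ref{sec:step} and \ref{sec:height} we condition on $\mathcal F_{in}$ and suppose that round $i$ is regular. We number its steps from $1$ to $n$, and write $\mathcal G_s=\mathcal F_{in+s}$, $x=x_i$, $q=q(x)$ and $m=m(x)$.

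\subsection{One step}\label{sec:step}

Let $\xi_s=d_w-1$ if step $s$ discovers a vertex $w$, and $\xi_s=0$ if it discovers none. Let $\chi_s$ be the indicator that the target of step $s$ belongs to a vertex of the stack.

\begin{lemma}\label{lem:step}
If $J$ is large enough, then for $1\le s\le n$,
\[
\E[\xi_s\mid\mathcal G_{s-1}]\le m
\qquad\text{and}\qquad
\E\big[q^{\xi_s-\chi_s-1}\mid\mathcal G_{s-1}\big]\le1-\eta .
\]
\end{lemma}

\begin{proof}
The implicit constants below depend only on $\pi$, $\eps$ and $K$. At any time of the round there are $(\pi_kx^k+O(\delta))N$ sleeping vertices of degree $k\in[2,K]$. There are $(\mu x^2+O(\delta))N$ free half-edges, of which at most $Kn=O(\delta N)$ are in the stack. Therefore, given $\mathcal G_{s-1}$, we have $\chi_s=1$ with probability $O(\delta)$, and for $2\le k\le K$ we have $\xi_s=k-1$ with probability $k\pi_kx^{k-2}/\mu+O(\delta)$.

It follows that $\E[\xi_s\mid\mathcal G_{s-1}]\le\hat f'(x)+O(\delta)$, which is at most $m$ for small $\delta$. Using $q\ge\eps$ and \eqref{eq:eta}, we also get, for small $\delta$,
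\begin{align*}
\E\big[q^{\xi_s-\chi_s}\mid\mathcal G_{s-1}\big]
&=1-\sum_{k=2}^K\frac{k\pi_kx^{k-2}}{\mu}(1-q^{k-1})+O(\delta)\\
&\le1-\frac{\hat f(x)-\hat f(qx)}x+\eta+O(\delta)\\
&=q-\frac{\phi(qx)-\phi(x)}x+\eta+O(\delta)\ \le\ q-\eta .
\end{align*}
Dividing by $q<1$ finishes the proof.
\end{proof}

\subsection{The height reached in one round}\label{sec:height}

\begin{lemma}\label{lem:height}
For $0\le s<n$, step $s+1$ is a restart with probability at most $(1-\eta)^s$. In particular, the number $Z$ of restarts in the round satisfies $\E Z\le1/\eta$. Moreover,
\[
\E H_i\ge\frac{1-q}{m}\,n-\frac2\eta .
\]
\end{lemma}

\begin{proof}
Let $S_s=\sum_{t\le s}(\xi_t-\chi_t-1)$. By Lemma \ref{lem:step}, $q^{S_s}$ is a supermartingale and $\E q^{S_s}\le(1-\eta)^s$. After step $s$ the stack carries at least $S_s$ free half-edges. A restart at step $s+1$ thus forces $q^{S_s}\ge1$, and Markov's inequality gives the first claim.

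Suppose that after step $s$ the top vertex has $k$ free half-edges. Until its family from that time dies, the family has at least $k+S_t-S_s$ free half-edges after step $t$. So it can die only if $q^{S_t-S_s}\ge q^{-k}$ for some $t>s$, and the maximal inequality gives
\begin{equation}\label{eq:ruin}
\PP(\text{the family dies during the round}\mid\mathcal G_s)\le q^k .
\end{equation}

Let $r_s$ be the number of free half-edges of the current vertex just before step $s$, not counting the source. Put $r_s=0$ at a restart. This variable is $\mathcal G_{s-1}$-measurable. We compare both $n$ and $\E H_i$ with
\[
\Sigma=\E\sum_{s=1}^nq^{r_s}.
\]

\emph{Duration.} Suppose that step $s$ discovers $w$. If $r_s\ge1$, the parent of $w$ stays on top with $r_s$ free half-edges, and $w$ can become current only after the parent's family from that time has died. By \eqref{eq:ruin}, the probability given $\mathcal G_s$ that $w$ ever becomes current is at most $q^{r_s}$. This bound is trivial if $r_s=0$. Now $w$ is current during at most $\xi_s$ steps, and every step that is not a restart has a current vertex. Hence, by Lemma \ref{lem:step},
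\begin{equation}\label{eq:cost}
n-\E Z\le\sum_{s=1}^n\E\big[\xi_s\,q^{r_s}\big]\le m\,\Sigma .
\end{equation}

\emph{Height.} Suppose that a vertex $v$ becomes current for the first time, and has $k_v$ free half-edges at that moment. By \eqref{eq:ruin}, with conditional probability at least $1-q^{k_v}$ its family survives the round. In that case the family supplies the last source, so $v$ is counted in $H_i$. On the other hand, over the steps at which $v$ is current, $r_s$ takes distinct values in $\{0,\dots,k_v-1\}$. These steps contribute at most $(1-q^{k_v})/(1-q)$ to $\sum_sq^{r_s}$, while each restart contributes $1$. Summing over the vertices that become current,
\begin{equation}\label{eq:gain}
\E H_i\ge\E\sum_v\big(1-q^{k_v}\big)\ge(1-q)(\Sigma-\E Z).
\end{equation}

Since $m\ge1$, inequalities \eqref{eq:cost} and \eqref{eq:gain} give $\E H_i\ge(1-q)n/m-2\,\E Z$.
\end{proof}

\subsection{Proof of Theorem \ref{th:heights}}

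We return to the unconditioned process and to the original numbering of the steps. The target of step $t$ is uniform among $M-2t+1$ half-edges, and uniformly in $t\le Jn$,
\begin{equation}\label{eq:harm}
\sum_{s=1}^t\frac1{M-2s+1}=-\ln\sqrt{1-2t/M}+O(1/N).
\end{equation}

\begin{lemma}\label{lem:regular}
With high probability, all rounds are regular.
\end{lemma}

\begin{proof}
Fix $k\in[2,K]$. Let $e_t$ be the indicator that the source of step $t$ is taken from a sleeping vertex of degree $k$, which can happen only at a restart. Then
\[
\E[U_k(t)\mid\mathcal F_{t-1}]=\big(U_k(t-1)-e_t\big)\Big(1-\frac k{M-2t+1}\Big).
\]
Put $p_t=\prod_{s\le t}\big(1-\frac k{M-2s+1}\big)$. By \eqref{eq:harm}, $p_t$ is bounded away from $0$ for $t\le Jn$, and $p_{in}\to x_i^k$. The process
\[
\frac{U_k(t)}{p_t}+\sum_{s\le t}\frac{e_s}{p_{s-1}}
\]
is a martingale with bounded increments, so its variance is $O(N)$. It starts from $\pi_kN+o(N)$. By Chebyshev's inequality, $U_k(in)/N\to\pi_kx_i^k$ in probability, provided that the number of restarts before round $i$ is $o(N)$ in probability. By Lemma \ref{lem:height}, this is the case if the earlier rounds are regular with high probability. The lemma follows by induction on $i$.
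\end{proof}

By Lemma \ref{lem:height}, a regular round has a restart after its first $\eps n$ steps with probability at most $(1-\eta)^{\lfloor\eps n\rfloor}/\eta$, which tends to $0$. Together with Lemma \ref{lem:regular}, this proves the first assertion of Theorem \ref{th:heights}.

The variables $H_i-\E[H_i\mid\mathcal F_{in}]$ are martingale differences bounded by $n$. By Chebyshev's inequality, their sum is less than $-\eps Jn$ with probability at most $1/(\eps^2J)$. When all rounds are regular, Lemma \ref{lem:height} gives
\[
\E[H_i\mid\mathcal F_{in}]\ge\frac{1-q(x_i)}{m(x_i)}\,n-\eps n\qquad\text{for every }i.
\]
This proves the second assertion. \qed

\subsection{Joining the paths into a cycle}

Call the $s$-th step of a round \emph{early} if $\eps n<s\le2\eps n$, and \emph{late} if $(1-2\eps)n<s\le(1-\eps)n$. A reserved vertex is an \emph{$(i,j)$-connector} if exactly two of its half-edges are paired during the $J$ rounds, one at a late step of round $i$ and the other at an early step of round $j$.

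\begin{lemma}\label{lem:connect}
With high probability, $R$ spans no edge and contains an $(i,j)$-connector for all $0\le i,j<J$.
\end{lemma}

\begin{proof}
The expected number of edges inside $R$ is at most $(d|R|)^2/(M-1)\to0$.

Take a fixed number of half-edges of $R$, and let $\tau_1,\tau_2,\dots$ be the steps at which they are paired ($\infty$ for those still free after step $Jn$). They are never sources. Hence, for $t_1,t_2,\ldots\le Jn$, successive conditioning and \eqref{eq:harm} give
\[
\PP(\tau_l>t_l\text{ for all }l)=\prod_{t=1}^{Jn}\Big(1-\frac{\#\{l:t_l\ge t\}}{M-2t+1}\Big)=\prod_l\sqrt{1-2t_l/M}+o(1).
\]
So the $\tau_l$ are asymptotically independent. Each of them has a positive limiting probability of being a late step of round $i$, of being an early step of round $j$, and of being infinite. Thus there is $\theta>0$ such that, for every fixed $\ell$, the probability that none of $\ell$ given reserved vertices is an $(i,j)$-connector is at most $(1-\theta)^\ell+o(1)$. This proves the lemma, since $\ell$ is arbitrary and there are only $J^2$ pairs $(i,j)$.
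\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\Delta$ count the loops and the pairs of parallel edges among vertices of degree at most $K$. Since $\sum_{v:\,d_v\le K}\binom{d_v}2\le KM/2$,
\[
\E\Delta\le\frac{KM/2}{M-1}+\frac{(KM/2)^2}{(M-1)(M-3)}\le K^2 .
\]
Discard every round whose discovered vertices span a loop or a repeated edge. At most $\Delta$ rounds are discarded.

Assume the conclusion of Lemma \ref{lem:connect}, and that no round has a restart after its first $\eps n$ steps. Arrange the remaining rounds in a cyclic order, and pick an $(i,j)$-connector whenever $j$ follows $i$.

\medskip

\emph{A path in each round.} In a remaining round $i$, let $a$ be the current vertex at the early step that hits the incoming connector. Let $b$ be the current vertex at the late step that hits the outgoing connector. No restart separates these steps, so $a$ and $b$ are distinct vertices of the same tree. Let $P_a$ and $P_b$ be their ancestral lines. Let $Q_i$ be a shortest path from $a$ to $b$ in the subgraph induced by $P_a\cup P_b$. It is an induced path, and all its vertices are closed by the end of the round. We claim that
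\begin{equation}\label{eq:Q}
|Q_i|\ge H_i-5\eps n .
\end{equation}

Among the vertices counted in $H_i$, at most $2\eps n$ first become current after the late step. The family of each of the others supplies all sources from its first step to the end of the round, so these vertices lie on $P_b$. Thus $|P_b|\ge H_i-2\eps n$.

The vertices of $P_b$ discovered after the first $3\eps n$ steps therefore form a final segment of $P_b$ with at least $H_i-5\eps n$ vertices. All of $P_a$ is closed within those first $3\eps n$ steps. So this segment is disjoint from $P_a$ and, by \eqref{eq:nonadj}, has no neighbour in $P_a$. Since $P_b$ has no chord, $Q_i$ must run through the whole segment to reach $b$. This proves \eqref{eq:Q}.

\medskip

\emph{The cycle.} If $i<j$, then at the end of round $i$ the vertices of $Q_i$ are closed and those of $Q_j$ are sleeping. By \eqref{eq:nonadj}, there is no edge between $Q_i$ and $Q_j$. The chosen connectors are distinct and span no edge. All vertices of the paths are closed by step $Jn$, so each connector is joined to the paths by its two prescribed edges only. The paths and the connectors therefore form an induced cycle, and
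\[
\mathcal H_N\ge\sum_{i<J}H_i-5\eps Jn-\Delta n .
\]
(If all rounds are discarded, this inequality is trivial.)

\medskip

\emph{Its length.} We have $\PP(\Delta>\eps J)\le K^2/(\eps J)$ and $Jn\le M/2$. By Theorem \ref{th:heights}, with probability at least $1-1/(\eps^2J)-K^2/(\eps J)-o(1)$,
\[
\frac{\mathcal H_N}N\ge\frac{1-\eps}{1+\eps}\cdot\frac{\mu\delta}2\sum_{i<J}\frac{1-y(x_i)/x_i}{\hat f'(x_i)}-4\eps\mu-o(1).
\]
The numbers $x_i^2$ are equally spaced with mesh $\delta$. The first term on the right is thus a Riemann sum, and as $J\to\infty$ it tends to
\[
L_\eps=\frac{1-\eps}{1+\eps}\ \mu\int_{x_c+\eps}^1\frac{x-y(x)}{\hat f'(x)}\,\mathrm dx .
\]
Hence, for all large $J$,
\[
\limsup_{N\to\infty}\PP\Big(\frac{\mathcal H_N}N<L_\eps-5\eps\mu\Big)\le\frac1{\eps^2J}+\frac{K^2}{\eps J}.
\]
The left side does not depend on $J$, so it is zero. Since $L_\eps\to L$ as $\eps\to0$, the bound for cycles follows, and with it the bound for paths.

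Finally, Janson \cite{J} proved that when $M\to\infty$ and $\sum_vd_v^2=O(M)$, the probability that the configuration model is simple stays bounded away from $0$. Under (\textbf{D3}), events of probability tending to $1$ therefore keep this property after conditioning on simplicity.
\end{proof}

\section{Comparison with the bound of Enriquez, Faraud, M\'enard and Noiry}\label{sec:comp}

We recall how the constant of \cite[Theorem 1]{EFMN} is defined. For $0\le\alpha\le\alpha_c=1-f(x_c)$, write $x=f^{-1}(1-\alpha)\in[x_c,1]$, and set
\[
g(\alpha,s)=\frac{f\big(x-(1-s)\hat f(x)\big)}{1-\alpha},\qquad
\hat g(\alpha,s)=\frac{\partial_sg(\alpha,s)}{\partial_sg(\alpha,1)}=\frac{\hat f\big(x-(1-s)\hat f(x)\big)}{\hat f(x)} .
\]
Let $\rho_\pi$ be the positive solution of $1-\rho=\hat f(1-\rho)$, so that $\rho_\pi=1-y(1)$. A function $\alpha(\rho)$ is defined implicitly on $[0,\rho_\pi]$ by $1-\rho=\hat g(\alpha(\rho),1-\rho)$, and the constant is
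\begin{equation}\label{eq:their}
\int_0^{\rho_\pi}\frac{u\,|\alpha'(u)|}{\partial_s\hat g(\alpha(u),1)}\,\mathrm du .
\end{equation}
The formula is printed in \cite{EFMN} without the absolute value. As $\alpha$ is decreasing, \eqref{eq:their} is the intended reading, and the stronger one.

For $\rho>0$, the implicit equation is equivalent to $\phi\big(x-\rho\hat f(x)\big)=\phi(x)$, that is, to
\[
\rho=\frac{x-y(x)}{\hat f(x)}=1-\frac{\hat f(y(x))}{\hat f(x)} .
\]
The last expression increases continuously from $0$ to $\rho_\pi$ as $x$ goes from $x_c$ to $1$, with a positive derivative on $(x_c,1)$. So $\alpha(\rho)$ exists, is decreasing, and is differentiable on $(0,\rho_\pi)$. We have $\partial_s\hat g(\alpha,1)=\hat f'(x)$ and $|\mathrm d\alpha|=\mu\hat f(x)\,\mathrm dx$. Taking $x$ as the variable of integration turns \eqref{eq:their} into
\[
\int_{x_c}^1\frac{x-y(x)}{\hat f(x)}\cdot\frac{\mu\hat f(x)}{\hat f'(x)}\,\mathrm dx=L .
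\]
Theorem \ref{th:main} thus contains \cite[Theorem 1]{EFMN}. That paper also determines the limiting contour of its exploration tree and extends the bound to $m$-induced cycles. We do not treat these further results here.

\end{document}
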